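\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cals}{\mathcal{S}}

\title[Torsion in the equivariant bordism of surfaces]{Torsion in the unitary and oriented equivariant bordism of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. The main theorem of a paper by \'Angel, Samperton, Segovia and Uribe identifies the torsion of $\Omega_2^{U,G}$ and of $\Omega_2^{SO,G}$ with a direct sum of Bogomolov multipliers. We give a short elementary proof of the unitary statement for every $G$. The same argument proves the oriented statement for groups of odd order, and for every group after inverting $2$. We show that the oriented statement is false in general: the canonical map is not surjective for the quaternion group, and it is not injective for a group of order $64$. We replace it with a presentation of $\Omega_2^{SO,G}$ valid for all finite groups.
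\end{abstract}

\maketitle

\section{Introduction}

The bordism of finite group actions goes back to Conner and Floyd \cite{CF}. For a long time the unitary equivariant bordism ring was expected to be a free $\Omega_*^U$-module on even-dimensional generators, a statement known as the evenness conjecture \cite{Uribe}. Samperton \cite{Sam-schur,Sam-free} disproved it using free actions on surfaces. His obstruction lies in the homological Bogomolov multiplier $\tilde B_0(G)$, the quotient of $H_2(G,\IZ)$ by the classes of tori \cite{Bogomolov,Moravec}.

\'Angel, Samperton, Segovia and Uribe \cite{ASSU} went on to study the whole bordism group $\Omega_2^G$ of unitary or oriented $G$-surfaces. Given a subgroup $K$ with Weyl group $W_K=N_GK/K$, a free $W_K$-surface $\Sigma$ induces the $G$-surface $G\times_{N_GK}\Sigma$. Summing over the conjugacy classes of subgroups gives a canonical map
\begin{equation}\label{e:iota}
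\iota:\bigoplus_{(K)}\tilde B_0(W_K)\longrightarrow \Tor_\IZ(\Omega_2^G).
\end{equation}
The main theorem of \cite{ASSU}, recalled in the recent paper \cite{SS}, asserts that $\iota$ is an isomorphism in both theories. Its proof, the only one we know of, uses the spectral sequences of Conner--Floyd and of Rowlett, a rational localization theorem, and a long procedure for removing non-cyclic isotropy from $3$-manifolds.

In this work we give a direct argument. It proves the unitary assertion in full. \emph{The oriented assertion cannot be proved in full, because it is false at the prime $2$.} Our main result is the following.

\begin{theorem*}{\bf \ref{t:main}.}
Let $G$ be a finite group.
\begin{enumerate}[\rm(i)]
\item In the unitary case $\iota$ is an isomorphism.
\item In the oriented case the kernel and the cokernel of $\iota$ are annihilated by $2$, and both vanish if $G$ has odd order.
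\end{enumerate}
\end{theorem*}

The proof occupies Sections \ref{s:prelim}--\ref{s:torsion}. Two observations make it short. First, sorting the components of surfaces \emph{and of bordisms} by the subgroup acting trivially on them splits $\Omega_2^G$ as a direct sum from the outset, so no filtration is needed. Second, if one counts branch \emph{orbits} instead of fixed points, then a surface with vanishing count is made free by attaching $1$-handles, so no localization theorem is needed. We use only equivariant tubular neighborhoods and the ordinary bordism of $BG$ in dimension $2$.

Section \ref{s:presentation} completes the oriented calculation: Theorem \ref{t:presentation} describes $\Omega_2^{SO,G}$ by generators and relations for every finite group. Section \ref{s:small} contains two counterexamples. For $G=Q_8$ the source of \eqref{e:iota} is zero and its oriented target is not. For a group of order $64$ there is a free action with non-zero Bogomolov class which bounds an oriented action. This also answers the question in \cite{Sam-free} of whether an action can extend ``only singularly''.

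Several ingredients are due to others. Lemma \ref{l:toral} is essentially Samperton's \cite{Sam-free}, and the geometric idea of the proof given here is taken from \cite{ASSU}, where a graded form of Lemma \ref{l:split} also appears. Oriented branch data, their $2$-torsion, and the cancellation of opposite branch orbits by tubes were studied by Grieder \cite{Grieder}. No result of these papers is assumed below.

\section{Preliminaries}\label{s:prelim}

\subsection{Equivariant bordism}
Manifolds are smooth and compact, and surfaces are closed. A $G$-manifold $M$ is \emph{oriented} if it has an invariant orientation. It is \emph{unitary} if it has an invariant complex structure on $TM\oplus\IR^k$, where $G$ acts trivially on $\IR^k$, taken up to homotopy and addition of trivial summands $\IC$. Statements without a superscript $U$ or $SO$ hold in both theories. We choose invariant metrics, and we write $D(V)$ and $S(V)$ for the unit disc and sphere of a representation $V$.

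\subsection{Free actions}\label{ss:free}
A free $G$-manifold $M$ amounts to a manifold $M/G$ with a map to $BG$. We have $\Omega_1^{SO}=\Omega_2^{SO}=\Omega_1^U=0$, and $\Omega_2^U\cong\IZ$ is detected by the Chern number $c_1$. Hence the fundamental class gives an isomorphism $\widetilde\Omega_2(BG)\cong H_2(G,\IZ)$. In other words, $H_2(G,\IZ)$ is the group of free $G$-surfaces, with $c_1=0$ in the unitary case, modulo free bordisms.

Two commuting elements of $G$ define a map $S^1\times S^1\to BG$, whose class in $H_2(G,\IZ)$ is called \emph{toral}. The toral classes generate a subgroup $M_0(G)$, and $\tilde B_0(G):=H_2(G,\IZ)/M_0(G)$. This group is finite.

\subsection{Generically free actions}
Call a $G$-manifold \emph{generically free} if no element $g\neq1$ fixes a component pointwise. Let $\cale(G)$ be the group of generically free $G$-surfaces modulo generically free bordisms.

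\begin{lemma}\label{l:split}
The maps $\Sigma\mapsto G\times_{N_GK}\Sigma$ induce an isomorphism
\[\bigoplus_{(K)}\cale(W_K)\cong\Omega_2^G .\]
\end{lemma}

\begin{proof}
For a $G$-manifold $M$, let $M_K$ be the union of the components whose pointwise stabilizer is exactly $K$. This is a generically free $W_K$-manifold, and $M=\bigsqcup_{(K)}G\times_{N_GK}M_K$. An isometry which fixes a boundary component pointwise also fixes a collar of it, and hence the whole component of $M$ containing it. Therefore $\partial(M_K)=(\partial M)_K$. It follows that $\Sigma\mapsto(\Sigma_K)_{(K)}$ is well defined on bordism classes, and it is the required inverse.
\end{proof}

\subsection{Cyclic isotropy}\label{ss:cyclic}
In a generically free $G$-manifold $M$, each stabilizer $G_x$ acts faithfully on $T_xM$. On a surface this gives $G_x\subset SO(2)$. Thus the stabilizers are cyclic, and the points with $G_x\neq1$, called \emph{branch points}, are finite in number.

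Call a generically free $3$-manifold $M$ \emph{cyclic} if all its stabilizers are cyclic. Each non-trivial stabilizer then acts locally by rotations about one axis. Hence $L:=\{x\in M: G_x\neq1\}$ is a compact $1$-dimensional submanifold with $\partial L=L\cap\partial M$, and $L\to L/G$ is a covering of $1$-manifolds. Let $\calc(G)$ be the group of generically free $G$-surfaces modulo cyclic bordisms.

Suppose that $M$ is unitary and generically free, of dimension $2$ or $3$, and that $G_x\neq1$. The sum of the non-trivial isotypic components of $T_xM\oplus\IR^k$ is a non-zero complex subspace contained in $T_xM$. It is therefore a complex line, and $G_x\subset U(1)$ is cyclic. Consequently
\begin{equation}\label{e:unitary}
\cale^U(G)=\calc^U(G).
\end{equation}

\section{Localization at branch orbits}\label{s:branch}

Let $x$ be a branch point of a generically free surface $\Sigma$. Let $g_x$ be the generator of $G_x$ which rotates $T_x\Sigma$ through $2\pi/|G_x|$. The angle is measured with the orientation of $\Sigma$ in the oriented case, and with the orientation of the complex line $T_x\Sigma$ in the unitary case. Put $\varepsilon_x=1$ if the orientation used is that of $\Sigma$, and $\varepsilon_x=-1$ otherwise. Note that $g_{hx}=hg_xh^{-1}$ and $\varepsilon_{hx}=\varepsilon_x$.

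The pair $(g_x,\varepsilon_x)$ determines a small invariant disc about $x$, together with its structure. Indeed, a unitary structure on the disc is homotopic to a constant one. A constant one consists of the complex line $T_x\Sigma$ and a complex structure on $\IR^k$, and the latter is determined up to homotopy by the orientation it induces, that is, by $\varepsilon_x$.

Call two branch points $x,y$ \emph{opposite} if they have the same stabilizer $H$ and their discs are isomorphic to the two ends of an oriented, respectively unitary, $H$-cylinder $D(V)\times[0,1]$. Explicitly, this means
\[
g_y=g_x^{-1}\quad\text{(oriented case)},\qquad
g_y=g_x,\ \ \varepsilon_y=-\varepsilon_x\quad\text{(unitary case)}.
\]
Let $F(G)$ be the free abelian group on the conjugacy classes $[g]$ of the elements $g\neq1$, and set
\[
P^{SO}(G):=F(G)/\langle [g]+[g^{-1}]\rangle,\qquad P^U(G):=F(G)\oplus\IZ .
\]
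Thus $P^{SO}(G)$ has a summand $\IZ$ for each pair of classes $[g]\neq[g^{-1}]$, and a summand $\IZ/2$ for each class $[g]=[g^{-1}]$. Summing over one point in each orbit of branch points, define $\beta(\Sigma)\in P(G)$ by
\[
\beta^{SO}(\Sigma):=\sum_x[g_x],\qquad
\beta^U(\Sigma):=\Big(\sum_x\varepsilon_x[g_x],\ c_1(\Sigma)\Big).
\]
In either case the sum vanishes exactly when the branch orbits can be partitioned into pairs $\{Gx,Gy\}$, with $Gx\neq Gy$ and $x,y$ opposite.

Let $j:H_2(G,\IZ)\to\calc(G)$ be the map given by the free surfaces of \S\ref{ss:free}.

\begin{lemma}\label{l:branch}
The map $\beta:\calc(G)\to P(G)$ is a well-defined homomorphism, and $\Ker(\beta)=\Image(j)$.
\end{lemma}

\begin{proof}
Let $M$ be a cyclic $3$-manifold. The arcs of $L/G$ pair off the branch orbits of $\partial M$. Each of them lifts to an arc of $L$, whose tubular neighborhood is a cylinder $D(V)\times[0,1]$, and whose endpoints are therefore opposite. In the unitary case we also have $c_1(\partial M)=0$. Hence $\beta(\partial M)=0$, and $\beta$ is well defined. Clearly $\beta\circ j=0$.

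Conversely, suppose that $\beta(\Sigma)=0$, and partition the branch orbits as above. For each pair $\{Gx,Gy\}$, attach the $1$-handles $G\times_{G_x}(D(V)\times[0,1])$ to the top of $\Sigma\times[0,1]$ along small discs about $Gx\sqcup Gy$. The action and the structure extend, because the two orbits are distinct and $x,y$ are opposite. The result is a cyclic bordism from $\Sigma$ to a free surface. In the unitary case this surface still has $c_1=0$. Its class thus lies in $\Image(j)$.
\end{proof}

\section{Torsion classes of equivariant surfaces}\label{s:torsion}

\subsection{Free actions that bound cyclic manifolds}

\begin{lemma}\label{l:toral}
The kernel of $j$ is $M_0(G)$.
\end{lemma}

\begin{proof}
Suppose that a free surface $\Sigma$ bounds a cyclic manifold $M$. Then $L$ is a union of circles in the interior of $M$. Deleting an open invariant tubular neighborhood of $L$ leaves a free bordism from $\Sigma$ to a union $T$ of tori. Each component of $T/G$ is oriented and covered by a torus, so it is a torus. Hence the class of $\Sigma$ lies in $M_0(G)$.

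Conversely, let $g,h\in G$ commute, and let $n$ be the order of $g$. Map $\Lambda=\IZ/n\times\IZ$ to $G$ by $(p,q)\mapsto g^ph^q$, and let $\Lambda$ act on $D(\IC)\times\IR$ by
\[(p,q)\cdot(z,t)=(e^{2\pi ip/n}z,\ t+q).\]
This action is proper and cocompact, and it preserves the constant unitary structure. Its stabilizers are trivial off the axis, and on the axis they equal $\IZ/n$, which injects into $G$. So $M=G\times_\Lambda(D(\IC)\times\IR)$ is a cyclic unitary $G$-manifold. Its boundary is free, has $c_1=0$, and covers the torus $(S^1\times\IR)/\Lambda$ with monodromy $g,h$. Thus $j$ vanishes on every toral class.
\end{proof}

Lemmas \ref{l:branch} and \ref{l:toral} give, in both theories, an exact sequence
\begin{equation}\label{e:exact}
0\longrightarrow\tilde B_0(G)\stackrel{j}{\longrightarrow}\calc(G)\stackrel{\beta}{\longrightarrow}P(G).
\end{equation}

\subsection{Linear spheres}
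The oriented case needs one more observation. A \emph{linear sphere} is a $G$-surface $G\times_HS(V)$, where $H\subset G$ and $V$ is given by an injective homomorphism $H\to SO(3)$. Let $\cals(G)\subset\calc^{SO}(G)$ be the subgroup generated by the linear spheres. Those with $H$ cyclic represent zero, since $G\times_HD(V)$ is then a cyclic manifold.

\begin{lemma}\label{l:spheres}
We have $\cale^{SO}(G)=\calc^{SO}(G)/\cals(G)$ and $2\,\cals(G)=0$.
\end{lemma}

\begin{proof}
A linear sphere bounds the generically free manifold $G\times_HD(V)$. Conversely, let $M$ be any generically free oriented $3$-manifold. A finite subgroup of $SO(3)$ fixing a non-zero vector is cyclic, so the points of $M$ with non-cyclic stabilizer are interior and finite in number. Deleting small balls about them leaves a cyclic bordism from $\partial M$ to a union of linear spheres. Finally, the antipodal map of $S(V)$ is equivariant and reverses orientation, so each linear sphere equals its own negative.
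\end{proof}

\subsection{The torsion subgroup}

\begin{theorem}\label{t:main}
Let $G$ be a finite group, and let $\iota:\bigoplus_{(K)}\tilde B_0(W_K)\to\Tor_\IZ(\Omega_2^G)$ be the canonical map.
\begin{enumerate}[\rm(i)]
\item In the unitary case $\iota$ is an isomorphism.
\item In the oriented case the kernel and the cokernel of $\iota$ are annihilated by $2$, and both vanish if $G$ has odd order.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:split}, $\iota$ is the direct sum of the maps $\tilde B_0(W)\to\Tor_\IZ\cale(W)$ induced by $j$, where $W=W_K$. Fix one such $W$, and use \eqref{e:exact} to identify the finite group $\tilde B_0(W)$ with $\Ker(\beta)\subset\calc(W)$.

(i) The group $P^U(W)$ is torsion-free, so $\tilde B_0(W)$ is the torsion subgroup of $\calc^U(W)$. By \eqref{e:unitary} this is the claim.

(ii) We apply Lemma \ref{l:spheres}. The kernel is $\tilde B_0(W)\cap\cals(W)$, which is annihilated by $2$. A torsion element of $\cale^{SO}(W)$ lifts to a torsion element $a\in\calc^{SO}(W)$. The torsion of $P^{SO}(W)$ is annihilated by $2$, so $\beta(2a)=0$ and $2a\in\tilde B_0(W)$. Hence $2$ annihilates the cokernel.

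If $W$ has odd order, then no element $g\neq1$ is conjugate to its inverse, so $P^{SO}(W)$ is torsion-free. Moreover $\cals(W)=0$, since the subgroups of $SO(3)$ of odd order are cyclic. The argument for (i) then applies.
\end{proof}

\section{A presentation of the oriented bordism group}\label{s:presentation}

From now on all manifolds are oriented, $|g|$ denotes the order of $g$, and $[1]:=0\in P^{SO}(G)$. For $g,h\in G$, let $\Sigma(g,h)$ be the branched $G$-cover of $S^2$ with monodromy $(g,h,(gh)^{-1})$ about three marked points. Then $\beta(\Sigma(g,h))=[g]+[h]-[gh]$. Call the pair $(g,h)$ \emph{spherical} if
\[\frac1{|g|}+\frac1{|h|}+\frac1{|gh|}>1 .\]
By the Riemann--Hurwitz formula, this says that the components of $\Sigma(g,h)$ are spheres. The same formula shows that the quotient of a linear sphere is a sphere with at most three branch values. Since finite group actions on $S^2$ are conjugate to orthogonal ones, the linear spheres are exactly the surfaces $\Sigma(g,h)$ with $(g,h)$ spherical.

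Let $\Sigma$ be a generically free surface, and let $\gamma\subset\Sigma/G$ be a simple closed curve missing the branch values. The preimage of an annulus about $\gamma$ is $G\times_H(S^1\times[0,1])$, where $H$ is generated by the monodromy of $\gamma$ and acts freely by rotations. Attach the $2$-handles $G\times_H(D^2\times[0,1])$ along it. This gives a cyclic bordism from $\Sigma$ to a surface whose quotient is obtained by cutting along $\gamma$ and capping with two discs, each with at most one branch value. We call this operation \emph{compression along $\gamma$}.

\begin{theorem}\label{t:presentation}
For a finite group $G$, let $A(G)$ be the abelian group with generators $(g|h)$, for $g,h\in G$, and relations
\begin{enumerate}[\rm(a)]
\item $(g|h)+(gh|k)=(h|k)+(g|hk)$,
\item $(g|h)=(ghg^{-1}|g)$,
\item $(g|h)=0$ whenever $(g,h)$ is spherical.
\end{enumerate}
Then $(g|h)\mapsto\Sigma(g,h)$ defines an isomorphism $A(G)\cong\cale^{SO}(G)$. Hence there is a canonical isomorphism
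\[\Omega_2^{SO,G}\cong\bigoplus_{(K)}A(W_K).\]
\end{theorem}

\begin{proof}
Let $A'$ be defined by (a), (b) and the special case
\[\text{(c$'$)}\qquad (g|g^{-1})=0\]
of (c). By Lemmas \ref{l:split} and \ref{l:spheres}, it suffices to show that $(g|h)\mapsto\Sigma(g,h)$ defines an isomorphism $\sigma:A'\to\calc^{SO}(G)$.

Consider the cover of $S^2$ with monodromy $(g,h,k,(ghk)^{-1})$. Compression along a curve about the first two points gives the left side of (a), and compression along a curve about the middle two gives the right side. The half twist exchanging two marked points gives (b). The surface $\Sigma(g,g^{-1})$ is a linear sphere with cyclic $H$, which gives (c$'$). Thus $\sigma$ is well defined. It is surjective, because compressions reduce any quotient surface to spheres with at most three branch values.

Recall that the bar complex computing $H_*(G,\IZ)$ has $\partial(g|h)=(g)+(h)-(gh)$, and that its $2$-boundaries are spanned by the relators (a). The boundaries of the relators (b) and (c$'$) are
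\[(h)-(ghg^{-1})\qquad\text{and}\qquad(g)+(g^{-1})-(1).\]
These span the kernel of the map $\IZ[G]\to P^{SO}(G)$, $(g)\mapsto[g]$. Therefore a $2$-chain representing an element of $\Ker(\beta\sigma)$ becomes a cycle after subtracting relators, and $\Ker(\beta\sigma)$ is a quotient of $H_2(G,\IZ)$. The toral class of a commuting pair $g,h$ is represented by $(g|h)-(h|g)$, which vanishes by (b). Hence $|\Ker(\beta\sigma)|\leq|\tilde B_0(G)|$.

On the other hand, $\sigma$ maps $\Ker(\beta\sigma)$ onto $\Ker(\beta)$, which has order $|\tilde B_0(G)|$ by \eqref{e:exact}. So $\sigma$ is injective on $\Ker(\beta\sigma)$, and this subgroup contains $\Ker(\sigma)$.
\end{proof}

The Bogomolov multiplier arises from conjugation relations in a similar way in the work of Bogomolov and Kulikov on Hurwitz spaces \cite{BK}.

\section{Small groups for which the oriented formula fails}\label{s:small}

\subsection{The quaternion group}

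\begin{proposition}
For $G=Q_8$ all the groups $\tilde B_0(W_K)$ vanish, but $\Omega_2^{SO,G}$ contains an element of order $2$.
\end{proposition}

\begin{proof}
We have $H_2(Q_8,\IZ)=0$. The other Weyl groups are abelian, and for abelian $W$ the group $H_2(W,\IZ)=\bigwedge^2W$ is generated by toral classes. This proves the first claim.

The proper subgroups of $Q_8$ are cyclic, and $Q_8$ does not embed in $SO(3)$. So $\cals(Q_8)=0$, and by \eqref{e:exact} and Lemma \ref{l:spheres} the map $\beta$ embeds $\cale^{SO}(Q_8)$ in $P^{SO}(Q_8)$. Every element of $Q_8$ is conjugate to its inverse, so $P^{SO}(Q_8)=(\IZ/2)^4$, with basis $[-1],[\mathbf i],[\mathbf j],[\mathbf k]$. The genus $2$ surface $\Sigma(\mathbf i,\mathbf j)$ is sent to $[\mathbf i]+[\mathbf j]+[\mathbf k]\neq0$. By Lemma \ref{l:split} it has order $2$ in $\Omega_2^{SO,Q_8}$.
\end{proof}

Geometrically, if $\Sigma(\mathbf i,\mathbf j)$ bounded, then $L/Q_8$ would be a compact $1$-manifold with three boundary points. Obstructions of this kind are well known; see \cite{RZ}, and \cite{WWZZ} for genus $2$.

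The example contradicts the claim in \cite[\S3.1]{ASSU} that the oriented torsion is generated by surfaces without isolated fixed points. The two fixed points of $\mathbf i$ are opposite, so they cancel in a count of points. However, they lie in a single orbit, so they do not cancel in $\beta$.

\subsection{A group of order 64}
We modify the example $C_8\rtimes Q_8$ of \cite{ASSU} by replacing $Q_8$ with the dihedral group $D_8=\langle u,v\mid u^2=v^2=(uv)^4=1\rangle$. Let
\[G=C_8\rtimes D_8,\qquad C_8=\langle c\rangle,\qquad ucu^{-1}=c^3,\qquad vcv^{-1}=c^{-1}.\]
With $[a,b]=aba^{-1}b^{-1}$ we have $[u,c][v,c]=c^2c^{-2}=1$. Take standard generators $x_1,y_1,x_2,y_2$ of the fundamental group of a genus $2$ surface. The monodromy $(x_1,y_1,x_2,y_2)\mapsto(u,c,v,c)$ then defines a free $G$-surface $\Sigma$.

\begin{proposition}
The surface $\Sigma$ bounds an oriented $G$-manifold, although its class in $\tilde B_0(G)$ is not zero.
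\end{proposition}

\begin{proof}
Compress along $x_1$, along $x_2$, and along the curve separating the two handles of $\Sigma/G$. The result is
\[\Sigma(u,cu^{-1}c^{-1})\sqcup\Sigma(v,cv^{-1}c^{-1}).\]
In each term the three monodromies have orders $2,2,4$. Both terms are therefore linear spheres, and filling them with balls shows that $\Sigma$ bounds.

For the second claim let $\langle z\rangle$ have order $2$. The automorphisms of $C_8\times\langle z\rangle$ which fix $z$ and send $c$ to $zc^3$ and to $c^{-1}$ are commuting involutions. Letting $u$ and $v$ act by them, we obtain a central extension
\[\widetilde G=(C_8\times\langle z\rangle)\rtimes D_8\]
of $G$ by $\langle z\rangle$. Evaluation of the extension class is a homomorphism $H_2(G,\IZ)\to\langle z\rangle$. It sends a surface with monodromy $(a_i,b_i)_i$ to $\prod_i[\tilde a_i,\tilde b_i]$, where the tildes denote arbitrary lifts. On $\Sigma$ its value is $zc^2c^{-2}=z$, whereas on a toral class its value is a single commutator. It remains to show that $z$ is not a commutator in $\widetilde G$.

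Suppose that $[p,q]=z$. The images of $p$ and $q$ in $D_8$ commute, so both lie in $\langle(uv)^2,w\rangle$ for some $w\in\{u,v,uv\}$. Hence $p,q\in\langle c,z,(uv)^2,w\rangle$. Here $\langle c,z,(uv)^2\rangle$ is an abelian subgroup of index $2$, and $z$ and $(uv)^2$ are central. The commutator subgroup is therefore generated by $[w,c]$, which equals $zc^2$, $c^{-2}$ or $zc^4$ respectively. None of the groups
\[\{1,zc^2,c^4,zc^6\},\qquad\{1,c^2,c^4,c^6\},\qquad\{1,zc^4\}\]
contains $z$, a contradiction.
\end{proof}

Thus $\iota$ is not injective in the oriented case. By Lemma \ref{l:toral}, the surface $\Sigma$ bounds no cyclic manifold, contrary to the desingularization lemma of \cite[\S4.1]{ASSU}. The proof of that lemma uses a handle on which $(\IZ/2)^3$ acts by the even sign changes of $S^3\subset\IR^4$, with balls about $(0,0,0,\pm1)$ removed. This handle is said to have only cyclic isotropy, but the stabilizer of $(1,0,0,0)$ is a Klein four-group.

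\end{document}
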